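\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Optimal Bounds on the Hawking Recoil of Black Hole Remnants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole that stops evaporating at a mass $m_0$ is left in motion by the quanta it has emitted. For regular black holes this recoil has been estimated for a few families of density profiles and conjectured to be general. Here we prove a bound for every non-negative profile, monotonic or not. If the quanta are emitted isotropically with a mean energy of at least $\xi$ times the temperature, the mean square momentum of the remnant is at least $\xi/(27\pi)$ in Planck units, up to an explicit correction of order $m_0^{-2}$. The constant is optimal. For blackbody quanta, a Planck-mass remnant has an rms value of $\gamma v$ of at least $0.17c$. The optimal constant is $1/(32\pi)$ for cores of the Hayward type, and $1/(8\pi e)$ for all objects that obey the first law with an entropy between zero and the Bekenstein--Hawking value. In the semiclassical limit, a profile-independent lower bound also holds with exact greybody factors.
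\end{abstract}

\end{frontmatter}

\section{Introduction}
How black hole evaporation ends is a question for quantum gravity, and it remains open. Many proposals agree that space cannot be resolved below some length $\lambda$ and that the source of a black hole is spread out as a result \cite{Dym,NSS,Hay,BR}. The temperature of such a regular black hole passes through a maximum and falls to zero at a mass $m_0>0$. The remnant interacts very weakly, and objects of this kind have long been dark matter candidates \cite{Mac,CA}.

A remnant is not born at rest. Random Hawking emission keeps the momentum of a Schwarzschild black hole near the Planck value \cite{Page80,CN,Flan}, and a recent calculation with exact kinematics and the scalar greybody spectrum gives about $0.3$ Planck momenta \cite{Ghosh}. For regular black holes, Kov\'a\v{c}ik \cite{Kov} counted the quanta emitted after the temperature peak and obtained
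\begin{equation}\label{old}
v_{\rm rec}^2\approx \frac{\Delta m\,T_{\max}}{m_0^2},
\end{equation}
where $\Delta m$ is the mass lost after the peak. He evaluated this for three families of densities, found speeds of order $0.1$, conjectured similar behaviour for all monotonic profiles and left non-monotonic ones open. Di Gennaro and Ong \cite{DGO} used the same formula for larger $\lambda$, and Lehmann and Profumo \cite{LP} showed that cosmic expansion can cool the remnants in time for structure formation.

These estimates leave open whether a suitable core could produce a much slower remnant. Here we show that it cannot, and we determine the least possible recoil. The argument rests on a sum rule: a black hole can stay cold over a range of masses only if its horizon radius changes considerably, and the radius is confined between $0$ and $2m$. We use units with $G=c=\hbar=k_B=1$.

\section{Regular microscopic black holes}\label{sec:bh}
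As in \cite{Kov}, we take a density $m\tilde\rho(r)$ of fixed shape and the metric
\begin{equation}\label{metric}
ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2m\,g(r)}{r},
\end{equation}
where $g(r)=\int_0^r4\pi r'^2\tilde\rho\,dr'$. We require only that $\tilde\rho$ be continuous on $[0,\infty)$, non-negative and normalised to $g(\infty)=1$.

With $\mu(r)=r/(2g(r))$ we have $F=1-m/\mu$. The outer horizon $r_+$ is the largest root of $\mu(r)=m$, and its temperature $F'(r_+)/(4\pi)$ is
\begin{equation}\label{temp}
T=\frac{\mu'(r_+)}{4\pi m}=\frac{1-k(r_+)}{4\pi r_+},\qquad k=\frac{rg'}{g}\ge0 .
\end{equation}
Let the black hole start with a mass $m_{\rm in}$ and $T>0$. As it evaporates, the horizon moves inwards to the nearest critical point $r_0$ of $\mu$. Such a point exists because $\mu$ diverges towards the centre. The temperature vanishes there, so the remnant mass is $m_0=\mu(r_0)$. Any further horizons or critical points inside $r_0$ play no role. We denote the compactness of the remnant by
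\begin{equation}
\chi=\frac{r_0}{2m_0}=g(r_0)\in(0,1].
\end{equation}

On $(m_0,m_{\rm in}]$, equation (\ref{temp}) says that $dr_+/dm=1/(4\pi mT)$. Integrating and using $r_+=2mg(r_+)\le2m$, we obtain the sum rule
\begin{equation}\label{sum}
R(m)\equiv\int_{m_0}^m\frac{dm'}{m'\,T(m')}=4\pi(r_+-r_0)\le8\pi(m-\chi m_0).
\end{equation}
Since $g$ is non-decreasing, we also have $r_+\ge2\chi m$, and therefore
\begin{equation}\label{Tup}
T\le\frac{1}{8\pi\chi m}.
\end{equation}
These are the only two properties of the geometry that the next section needs.

\section{Bounds on the recoil}\label{sec:rec}
We assume that the quanta are massless and that each is emitted isotropically in the rest frame of the black hole, whatever its energy and the earlier history. A quantum of energy $\omega$ changes the rest mass from $m$ to $m'=(m^2-2m\omega)^{1/2}$ (see e.g.\ \cite{Ghosh}). The black hole is left with energy $m-\omega$ and momentum $\omega$, so it is boosted by the rapidity $\eta=\ln(m/m')$.

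Let $u=\gamma v$ be the momentum per unit mass in a fixed frame. The new Lorentz factor is $\gamma'=\gamma\cosh\eta+u\sinh\eta\cos\theta$, and averaging its square over $\theta$ gives
\begin{equation}\label{kick}
\langle u'^2\rangle=u^2+\left(1+\tfrac43u^2\right)\sinh^2\eta .
\end{equation}
Summing over all emissions, we find for the remnant
\begin{equation}\label{Q}
\langle u^2\rangle\ge Q\equiv\Big\langle\sum_j\eta_j^2\Big\rangle .
\end{equation}

Consider first the semiclassical limit $\omega\ll m$, in which $\eta\simeq\omega/m$. A mass loss $dm$ takes $dm/\langle\omega\rangle$ quanta. To leading order, for a black hole that starts at rest,
\begin{equation}\label{diff}
\langle u^2\rangle=Q=\int_{m_0}^{m_{\rm in}}\omega_E\,\frac{dm}{m^2},\qquad\omega_E=\frac{\langle\omega^2\rangle}{\langle\omega\rangle}.
\end{equation}
For a spectrum of fixed shape $\omega_E$ is a multiple of $T$: the factor is $1$ in the counting of \cite{Kov} and $3.83$ for a bosonic blackbody. The profile thus enters through
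\begin{equation}
I=\int_{m_0}^{m_{\rm in}}\frac{T\,dm}{m^2}.
\end{equation}

Formula (\ref{old}) approximates only the part of $I$ that comes after the peak, and it gives no uniform lower bound. Indeed, for a ball that is uniform up to $\lambda$ and has an edge of width $b$, we have $\Delta m\le b/2$ and $T_{\max}\le1/(4\pi\lambda)$. The estimate then vanishes as $b\to0$.

To bound $I$ itself, we introduce a comparison temperature
\begin{equation}\label{Tstar}
T_*(m)=\frac{1}{8\pi m}\min\left\{1,\left(\frac{m}{m_*}\right)^{3/2}\right\},\qquad\kappa(m)=\frac{T_*(m)}{m}.
\end{equation}
Here $m_*=m_0/z$, and $z\in[4/9,1]$ is the root of
\begin{equation}\label{z}
2z^{-1/2}+\chi z=3 .
\end{equation}
The root is unique and increases with $\chi$. We assume $m_{\rm in}\ge9m_0/4$, so that $m_{\rm in}\ge m_*$.

Let $R_*$ and $I_*$ be the integrals $R$ and $I$ evaluated on $T_*$. We have $R_*(m_*)=16\pi m_*(z^{-1/2}-1)$, which equals $8\pi(m_*-\chi m_0)$ by (\ref{z}). Above $m_*$ we have $R_*'=8\pi$. Hence $T_*$ saturates (\ref{sum}) there, and $R\le R_*$ for $m\ge m_*$. Direct integration also gives
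\begin{equation}
I_*=\int_{m_0}^{m_{\rm in}}\kappa\,\frac{dm}{m}=\frac{J(\chi)}{16\pi m_0^2}-\frac{1}{16\pi m_{\rm in}^2},\qquad J(\chi)=4z^{3/2}-3z^2 .
\end{equation}

The weight $w=m\kappa^2$ is constant below $m_*$ and decreasing above it. Integration by parts yields
\begin{equation}
\int_{m_0}^{m_{\rm in}}\frac{\kappa^2}{T}\,dm=\int w\,dR=w(m_{\rm in})R(m_{\rm in})+\int_{m_*}^{m_{\rm in}}R\,|w'|\,dm .
\end{equation}
Replacing $R$ by $R_*$ can only increase the right-hand side, and turns it into $\int\kappa^2dm/T_*=I_*$. Consequently
\begin{equation}\label{dual}
\int_{m_0}^{m_{\rm in}}\left(\frac{2\kappa}{m}-\frac{\kappa^2}{T}\right)dm\ge I_* .
\end{equation}
The integrand equals $T/m^2-(T-T_*)^2/(m^2T)$, so $I\ge I_*$. Together with (\ref{Tup}), this proves that every profile satisfies
\begin{equation}\label{main1}
\frac{J(\chi)}{16\pi m_0^2}-\frac{1}{16\pi m_{\rm in}^2}\ \le\ I\ \le\ \frac{1}{16\pi\chi m_0^2}.
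\end{equation}
The function $J$ increases from $J(0)=16/27$ to $J(1)=1$. For $m_{\rm in}\to\infty$ we therefore have $I\ge1/(27\pi m_0^2)$, which is $16/27$ of the value for a Schwarzschild black hole stopped at the same mass.

Neither side of (\ref{main1}) can be improved, even among smooth, non-increasing densities of compact support. To see this, we specify a profile by its slope $k$:
\begin{equation}\label{kprof}
g=\exp\left(-\int_r^\infty k\,\frac{dr'}{r'}\right),\quad4\pi\tilde\rho=\frac{kg}{r^3},\quad I=\int_{r_0}^{r_+(m_{\rm in})}\frac{(1-k)^2}{4\pi\mu r^2}\,dr .
\end{equation}
If $k$ is non-increasing and lies in $[0,3]$, then $\tilde\rho$ is non-increasing.

The temperature $T_*$ is realised by $r_+(m)=2\chi m_0+R_*(m)/(4\pi)$ and $g(r_+)=r_+/(2m)$. The slope $k=1-4\pi r_+T_*$ is smaller than $1$, decreases up to $r=2m_*$ and vanishes beyond it. We set $k=3$ for $r<r_0$ and convolve $k$, as a function of $\ln r$, with a narrow smooth bump. The resulting density is smooth, non-increasing, compactly supported and constant near the centre. As the bump shrinks, the point where $k=1$ tends to $r_0$ and $g$ converges uniformly. By dominated convergence in (\ref{kprof}), $I\to I_*$. Letting $\chi\to0$ approaches the constant $16/27$.

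For the upper bound, take $k=3$ below $r_0$, $k=\epsilon$ between $r_0$ and $r_0\chi^{-1/\epsilon}$, and $k=0$ beyond, smoothed in the same way. As $\epsilon\to0$, $g\to\chi$ at each $r>r_0$ and (\ref{Tup}) is saturated. The bound is then approached as $m_{\rm in}\to\infty$.

For common profiles the two bounds are close. The densities $\tilde\rho\propto e^{-(r/\lambda)^\alpha}$ with $\alpha=1/2/3$ (read as three cases) have $m_0\approx(2.57/0.95/0.73)\lambda$ \cite{Kov} and $r_0\approx(3.38/1.51/1.24)\lambda$ \cite{Kov26}. For $m_{\rm in}\to\infty$, equation (\ref{main1}) places $16\pi m_0^2I$ between about $0.76/0.83/0.86$ and $1.52/1.26/1.18$. In the same units, (\ref{old}) gives $0.41/0.38/0.34$. For $\tilde\rho\propto(1+r/\lambda)^{-4}$ the integral is elementary and $16\pi m_0^2I=27/32$. About three quarters of this value is acquired before the temperature peak, in the stage neglected in \cite{Kov,DGO}.

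When $m_0\sim1$ only a few quanta matter, and (\ref{diff}) is not a controlled approximation. We now dispense with it. The temperature changes during an emission, so we measure the size of a quantum by
\begin{equation}
X=\int_{m'}^{m}\frac{dm''}{T(m'')}.
\end{equation}
This reduces to $\omega/T$ for small quanta, and it is the Boltzmann exponent once back-reaction is included \cite{PW}. Our assumption on the spectrum is that, for some $\xi>0$ and given any earlier history,
\begin{equation}\label{H}
\langle X\rangle\ge\xi\,(1-P).
\end{equation}
Here $P$ is the probability that the quantum is the last one, which leaves the mass at $m_0$. The spectrum may otherwise depend arbitrarily on the mass and on the past. Since $\sum_jX_j$ is bounded by (\ref{sum}), the mean number of quanta is finite.

Condition (\ref{H}) holds for equal steps $X=\xi$, with the last quantum taking the remainder. The case $\xi=1$ corresponds to the counting of \cite{Kov}. It also holds if $X$ is drawn from a blackbody distribution $\propto X^2/(e^X\mp1)$ and cut off when it exceeds what is available. These densities are log-concave, so the mean excess over any cutoff is at most the mean \cite{BB}, and the cutoff lowers $\langle X\rangle$ by at most $\xi P$. Here $\xi=2.70$ for bosons and $3.15$ for fermions. For comparison, the exact scalar spectrum of a Schwarzschild black hole has $\langle\omega\rangle\approx2.8\,T$ \cite{Ghosh}.

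The inequality (\ref{sum}) remains true with $\chi$ replaced by $0$, so we may use (\ref{dual}) with $m_*=9m_0/4$. Then
\begin{equation}\label{props}
\kappa_0\equiv\kappa(m_0)=\frac{1}{27\pi m_0^2},\quad I_*=\kappa_0-\frac{1}{16\pi m_{\rm in}^2},\quad0\le-\frac{d\kappa}{d\ln m}\le2\kappa_0 .
\end{equation}
Let $\kappa_j$ be the value of $\kappa$ at the mass $m$ just before the $j$th emission. For the masses $m''$ crossed in that step, $\kappa_j\le\kappa(m'')\le\kappa_j+2\kappa_0\ln(m/m'')$. Splitting the integral (\ref{dual}) into steps gives, for every history,
\begin{equation}
I_*\le\sum_j\left(2\kappa_j\eta_j+2\kappa_0\eta_j^2-\kappa_j^2X_j\right).
\end{equation}
We multiply by $\xi$, put $\delta=\xi\kappa_0$ and use $2\xi\kappa_j\eta_j\le\eta_j^2+\xi^2\kappa_j^2$:
\begin{equation}
\xi I_*\le(1+2\delta)\sum_j\eta_j^2+\xi\sum_j\kappa_j^2(\xi-X_j).
\end{equation}
Each $\kappa_j$ is fixed by the earlier history. By (\ref{H}), the average of the last term is therefore at most $\xi^2\kappa_0^2\langle\sum_jP_j\rangle$. This equals $\delta^2$, because exactly one quantum is the last. With (\ref{Q}) we arrive at our main result:
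\begin{equation}\label{main2}
\langle u^2\rangle\ \ge\ \frac{1}{1+2\delta}\left[\delta(1-\delta)-\frac{\xi}{16\pi m_{\rm in}^2}\right],\qquad\delta=\frac{\xi}{27\pi m_0^2}.
\end{equation}
It holds for every profile, with exact kinematics and any number of quanta. For $m_{\rm in}\to\infty$, the momentum $p_{\rm rec}=m_0u$ obeys $\langle p_{\rm rec}^2\rangle\ge(1-3\delta)\,\xi/(27\pi)$. The leading term does not depend on $\lambda$.

The bound (\ref{main2}) is nearly attained. For equal steps, the Cauchy--Schwarz inequality gives
\begin{equation}
\eta_j^2=\left(\int_{\rm step}\frac{dm}{m}\right)^2\le X_j\int_{\rm step}\frac{T\,dm}{m^2},
\end{equation}
so $\sum_j\eta_j^2\le\xi I$. By (\ref{kick}), each emission multiplies $1+\frac43\langle u^2\rangle$ by $1+\frac43\sinh^2\eta_j$. This factor is at most $e^{4\eta_j^2/3}$, as a comparison of Taylor coefficients shows. We apply this to the profiles constructed above, rescaled to the given $m_0$, for a black hole that starts at rest. For $m_{\rm in}\to\infty$, the infimum over all profiles and all spectra obeying (\ref{H}) satisfies
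\begin{equation}\label{inf}
\frac{\delta(1-\delta)}{1+2\delta}\ \le\ \inf\,\langle u^2\rangle\ \le\ \frac34\left(e^{4\delta/3}-1\right).
\end{equation}
Both sides are $\delta+O(\delta^2)$. For $m_0=1$ and $\xi=2.7$, the least possible rms value of $u$ lies between $0.170$ and $0.181$. For the three exponential profiles with $\lambda=1$, the bound already gives $0.042/0.11/0.14$ at $\xi=1$, above the estimates $0.035/0.091/0.112$ of \cite{Kov}.

The proof never used $T(m_0)=0$. If thermal emission is trusted only above some mass $m_c>m_0$, then (\ref{main2}) holds with $m_c$ in place of $m_0$, with the step that crosses $m_c$ counted as the last. By (\ref{kick}), isotropic emission below $m_c$ can only increase $\langle u^2\rangle$. In particular, it does not matter if the extremal state is reached only asymptotically.

\section{Consequences for cosmology}
Between emissions, a freely moving black hole has $u\propto1/a$, where the scale factor $a$ equals $1$ today. By (\ref{kick}), each emission raises the mean of $a^2u^2$ by at least $a^2\eta^2$. Let $a_F$ be the scale factor when a primordial black hole has lived most of its life but still has $m\gg m_0$. We apply (\ref{main2}) from that moment on and use $a\ge a_F$. For $\xi\ge2.7$ and $m_0\ge1$, the remnants today have
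\begin{equation}\label{today}
v_{\rm rms}\ge0.17\,\frac{a_F}{m_0},
\end{equation}
apart from motion induced by structure formation.

The conversion into masses and times is an order-of-magnitude estimate. We use the lifetime $400\,{\rm s}\,(m_{\rm PBH}/10^{10}\,{\rm g})^3$ \cite{CKSY}, the radiation-era relation $a\approx2\times10^{-10}(t/{\rm s})^{1/2}$, and the formation mass $m_{\rm PBH}\approx10^{38}(t/{\rm s})\,{\rm g}$ \cite{Carr}. Then $v_{\rm rms}\gtrsim7\times10^{-10}\,m_0^{-1}(m_{\rm PBH}/10^{10}\,{\rm g})^{3/2}$. If dark matter must have $v_{\rm rms}<v_{\max}$, the black holes had to form at
\begin{equation}
t\lesssim6\times10^{-28}\,{\rm s}\left(\frac{m_0\,v_{\max}}{10^{-8}}\right)^{2/3}.
\end{equation}
The reference value $10^{-8}$ is roughly the speed of a thermal relic at the Lyman-$\alpha$ limit of $5.7$ keV \cite{Irsic}.

This does not tighten the figure given in \cite{Kov}, and for Planck-mass remnants it is weaker than the nucleosynthesis limit, in agreement with \cite{LP}. What is new is that no choice of profile can evade it. For the same reason, allowed models have a minimal comoving free-streaming length,
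\begin{equation}
\ell_{\rm fs}\approx\frac{v_{\rm rms}}{H_0\sqrt{\Omega_r}}\ln\frac{4a_{\rm eq}}{a_F},
\end{equation}
with $v_{\rm rms}$ bounded by (\ref{today}). For $m_{\rm PBH}\approx10^6$ g, about the largest mass for which Planck-mass remnants can be all of the dark matter \cite{DCV}, this floor is of order $10^{-2}$ pc.

\section{Generalisation of the bounds}
We now relax first the fixed shape of the profile and then the assumption on the spectrum.

Let $g=g(r,m)\le1$ in (\ref{metric}) be continuously differentiable, and suppose that for some $-1\le\nu<1$
\begin{equation}\label{nu}
m\,\partial_mg+\nu\,r\,\partial_rg\ge0 .
\end{equation}
This says that the radius enclosing a given fraction of the mass grows no faster than $m^\nu$. Fixed profiles have $\nu=0$. The value $\nu=1/3$ covers all cores of fixed central density for which $g$ is a function of $r^3/m$, including those of Dymnikova \cite{Dym} and Hayward \cite{Hay}. It also covers the Bonanno--Reuter form $g=r^3/(r^3+\lambda^2(r+\beta m))$ \cite{BR}.

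We follow a horizon $r_+(m)$ with $T>0$ on $(m_0,m_{\rm in}]$. On it, $r_+=2mg$ and $4\pi r_+T=1-2m\,\partial_rg$. Differentiating the first relation and using (\ref{nu}), we get
\begin{equation}
4\pi r_+T\,\frac{dr_+}{dm}=\frac{r_+}{m}+2m\,\partial_mg\ge\frac{r_+}{m}\left[1-\nu(1-4\pi r_+T)\right].
\end{equation}
Equivalently, $d(r_+m^{-\nu})/dm\ge(1-\nu)/(4\pi m^{1+\nu}T)$. With $p=(1+\nu)/2$ and $0\le r_+\le2m$, the sum rule becomes
\begin{equation}\label{sumnu}
R(m)\equiv\int_{m_0}^m\frac{dm'}{m'^{\,2p}\,T}\le\frac{4\pi\,m^{2-2p}}{1-p}.
\end{equation}
The case $p=0$ needs no metric at all. For any object with $dm=T\,dS$ and $0\le S\le4\pi m^2$, we have $R=S(m)-S(m_0)\le4\pi m^2$.

In place of (\ref{Tstar}) we take
\begin{equation}
T_*=\frac{1}{8\pi m}\min\left\{1,\left(\frac{m}{m_*}\right)^{2-p}\right\},\qquad m_*=m_0\left(\frac{2-p}{2-2p}\right)^{1/p},
\end{equation}
with $m_*=\sqrt e\,m_0$ at $p=0$. Then $R_*(m_*)=8\pi m_*^{2-2p}[(m_*/m_0)^p-1]/p$ equals the right-hand side of (\ref{sumnu}), and the equality persists above $m_*$. The weight $w=m^{2p}\kappa^2$ is constant below $m_*$ and decreasing above it, so (\ref{dual}) follows as before. The last two relations in (\ref{props}) also hold, now with $\kappa_0=(2-p)/[16\pi(1-p)m_*^2]$. Hence, for $m_{\rm in}\ge m_*$, the bound (\ref{main2}) holds with
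\begin{equation}\label{Cnu}
\delta=\frac{\xi\,C_\nu}{16\pi m_0^2},\qquad C_\nu=2\left(\frac{2-2\nu}{3-\nu}\right)^{\frac{3-\nu}{1+\nu}}.
\end{equation}
In particular,
\begin{equation}
C_{1/3}=\frac12,\qquad C_0=\frac{16}{27},\qquad C_{-1}=\frac2e .
\end{equation}
For comparison, the Hayward metric has $16\pi m_0^2I=3/4$ as $m_{\rm in}\to\infty$.

Each $C_\nu$ is optimal. Let $g$ depend only on $x=rm^{-\nu}$, so that (\ref{nu}) is an equality. The temperature $T_*$ is realised by $x(m)=(1-\nu)R_*(m)/(4\pi)$ and $g=x/(2m^{1-\nu})$. Below $m_*$ the product $r_+T_*\propto xm^p$ increases, so the slope $k=1-4\pi r_+T_*$ again decreases to zero. We set $k=3$ for $x<\epsilon$, smooth it and let $\epsilon\to0$. This gives regular profiles with $I\to I_*$, and (\ref{inf}) follows with the new $\delta$. In the thermodynamic case one simply takes $S=\int_{m_0}^mdm'/T_*$. Since $C_\nu\to0$ as $\nu\to1$, some restriction like (\ref{nu}) is unavoidable.

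It remains to ask whether a profile could suppress the recoil through its greybody factors, by letting only soft quanta escape. We return to the fixed profiles of Section \ref{sec:bh}, with $\mu'>0$ for all $r>r_0$, and work in the semiclassical limit (\ref{diff}) with $m_{\rm in}\ge e\,m_0$. We allow any finite collection of massless, minimally coupled fields of spin $0$, $1/2$ and $1$, and we no longer assume (\ref{H}). Below, $c$ and $C$ denote positive absolute constants.

Outside the horizon, $F\ge1-2m/r$ and $0\le F'\le1/r$. In the tortoise coordinate $r_*$, the modes are eigenfunctions of $H=-d^2/dr_*^2+V$ with eigenvalue $\omega^2$, where for the three spins
\begin{equation}
V_0=F\left[\frac{l(l+1)}{r^2}+\frac{F'}{r}\right],\quad V_{1/2}=W^2+\frac{dW}{dr_*},\quad V_1=F\,\frac{l(l+1)}{r^2}.
\end{equation}
Here $W=l\sqrt F/r$, and $l\ge1$ except for scalars. The power per polarisation is \cite{Page76}
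\begin{equation}
\frac{dL}{d\omega}=\frac{1}{2\pi}\sum_ld_l\,\Gamma_l(\omega)\,\frac{\omega}{e^{\omega/T}\mp1},\qquad1\le d_l\le2l+1,
\end{equation}
where $\Gamma_l$ is the transmission probability. We split it at $\omega=1/m$ into $L_{\rm soft}$ and $L_{\rm hard}$.

For the hard part we keep only the lowest $l$, for which $\int|V|\,dr_*\le3/r_+$. For spins $0$ and $1$ this is immediate. For spin $1/2$ we have $\int W^2dr_*=1/r_+$, and an integration by parts gives $\int|dW|\le2\int\sqrt F\,dr/r^2\le2/r_+$. Visser's bound $\Gamma\ge{\rm sech}^2\left(\int|V|\,dr_*/2\omega\right)$ \cite{Vis} then implies $\Gamma\ge e^{-3/(\omega r_+)}$. Integrating over $\omega>1/m+\sqrt{T/r_+}$, we find
\begin{equation}\label{hard}
L_{\rm hard}\ge\frac{T^2}{4\pi}\exp\left(-\frac{1}{mT}-\frac{4}{\sqrt{r_+T}}\right).
\end{equation}

For the soft part we rescale to $m=1$. Let $[y_1,y_2]$ be the range of $r_*$ on which $4\le r\le8$. Its length is between $4$ and $8$, and $V\ge l^2/128-l/16$ on it. For $\omega\le1$ and $l$ above an absolute constant, we thus have $V-\omega^2\ge l^2/144$ there. The real solution with $s(y_1)=0$ and $s'(y_1)=1$ then satisfies $s(y_2)\ge(12/l)\sinh(l/3)$.

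Let $\psi_\omega$ be the mode that leaves the horizon with unit amplitude. Its conserved flux is $\omega\Gamma_l$, so
\begin{equation}\label{flux}
\omega\,\Gamma_l\,s(y_2)={\rm Im}\left[\overline{\psi_\omega(y_1)}\,\psi_\omega(y_2)\right].
\end{equation}
Bessel's inequality bounds these modes by the diagonal Green function of $H+1$. For $y\in[y_1,y_2]$,
\begin{equation}
\int_0^\infty\frac{|\psi_\omega(y)|^2}{1+\omega^2}\,\frac{d\omega}{2\pi}\le\sup_\phi\frac{|\phi(y)|^2}{(\phi,(H+1)\phi)}\le Cl^2 .
\end{equation}
The last step is the Sobolev inequality on $[y_1,y_2]$. It uses $(\phi,H\phi)\ge\|\phi'\|^2$ for bosons, and $(\phi,H\phi)=\|\phi'-W\phi\|^2$ for fermions, with $W\le l/4$ on the interval.

Equation (\ref{flux}) and the Cauchy--Schwarz inequality now give $\int_0^1\omega\Gamma_l\,d\omega\le Cl^3e^{-l/3}$. Since $0\le\Gamma_l\le1$, we have $(\int_0^1\Gamma_l\,d\omega)^2\le2\int_0^1\omega\Gamma_l\,d\omega$. Using $\Gamma_l\le1$ for the remaining $l$, we conclude that $\sum_ld_l\int_0^1\Gamma_l\,d\omega\le C$. As $\omega/(e^{\omega/T}\mp1)\le T$, restoring $m$ gives
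\begin{equation}\label{soft}
L_{\rm soft}\le CT/m .
\end{equation}

Finally, we show that the black hole spends enough of its evaporation at masses where (\ref{hard}) is effective. On $m_0<m<e\,m_0$, put $A=1/(r_+T)$ and $\zeta=\ln(2e\,m_0/r_+)\ge0$. From $dr_+/d\ln m=1/(4\pi T)$ we get
\begin{equation}
\int\frac{d\ln m}{mT}\le8\pi e,\qquad\int\frac{A\,d\ln m}{(1+\zeta)^{3/2}}\le8\pi .
\end{equation}
Because $8\pi(e+1)<100$, both $1/(mT)\le200$ and $A\le200(1+\zeta)^{3/2}$ hold on a set of length at least $1/2$ in $\ln m$. On this set we use $mT\ge e^\zeta/(2eA)$ in (\ref{hard}) and (\ref{soft}), obtaining
\begin{equation}
\frac{L_{\rm hard}}{L_{\rm soft}}\ge c\,(1+\zeta)^{-3/2}\exp\left[\zeta-4\sqrt{200}\,(1+\zeta)^{3/4}\right].
\end{equation}
The right-hand side has a positive infimum over $\zeta\ge0$. This holds for each field and hence for their sum. Since $\omega_E\ge L_{\rm hard}/[m(L_{\rm hard}+L_{\rm soft})]$, we have $\omega_E\ge c/m$ on this set, and (\ref{diff}) gives
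\begin{equation}\label{grey}
\langle p_{\rm rec}^2\rangle\ge c>0,
\end{equation}
uniformly in the profile, in $\lambda$ and in the field content. The constant produced by this argument is far too small for numerical use. What it establishes is that no sequence of such profiles can drive the recoil momentum to zero.

\section{Conclusion}
We have obtained three results. The first is the optimal two-sided bound (\ref{main1}) on the recoil integral, with its relativistic, finite-quanta counterpart (\ref{main2}) for the lower bound. These prove the generality of the recoil conjectured in \cite{Kov} and extend it to non-monotonic profiles. The second is the family of optimal constants (\ref{Cnu}), which covers mass-dependent cores and, through the entropy, remnants for which no metric is specified. The third is the bound (\ref{grey}), which shows that exact greybody factors cannot remove the effect.

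The bounds concern the second moment of the momentum. They assume massless quanta emitted isotropically, with no directional correlations, and in cosmology they assume that the remnants feel no drag. The optimal constants depend on the spectrum through $\xi$. Finding the best constant in (\ref{grey}), where the spectrum is fixed by the geometry itself, remains open.

\end{document}
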